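\documentclass[onecolumn,prx,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tl}{\ell^{-\infty}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Certified Quantum Anomaly Detection: Unsupervised mapping of phase diagrams from local data of constant precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anomaly detection charts the phases of a quantum simulator without labels. However, it has lacked a guarantee, since a small local cost does not make two many-body states close. Here, we prove that a small local discrepancy does force them into the same phase. If a pure state with decaying correlations agrees with a gapped reference state up to a small constant on balls of constant radius, then a quasi-local unitary maps one exactly onto the other, respecting their common on-site symmetries. This holds in any dimension $D$, for references in the phase of any frustration-free, locally gapped model with local topological order. For a product reference and correlation length $\xi$, the optimal threshold is $\Theta((\xi\ln\xi)^{-D})$ excitations per qubit. We then construct an anomaly syndrome, trained by convex optimization, that raises no alarm where the gap is open and misses no transition out of such a phase into another gapped phase. It needs neither the Hamiltonian nor the symmetry and tolerates constant local noise. For $N$ qubits it uses single-qubit measurements on $O(\log N)$ copies in total, which is optimal on a fixed grid.
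\end{abstract}

\maketitle

\section{Introduction}

Programmable quantum devices are starting to prepare ground states that are out of reach of classical simulation. A first question about such a state is which phase it belongs to. Two gapped states share a phase if a quasi-local unitary turns one into the other \cite{HastingsWen,CGW,BMNS}. This is a statement about the whole system, whereas an experiment returns local expectation values, with finite precision, from noisy copies.

Machine learning is a popular way to bridge this distance \cite{ML}, and anomaly detection does so without labels \cite{Kottmann2020}. Kottmann, Metz, Fraxanet and Baldelli brought it onto the quantum device \cite{VQAD}. In their variational quantum anomaly detection (VQAD), a circuit learns to send a few \emph{trash} qubits of one ground state to $\ket0$, and a rise of this cost at other parameters is read as a change of phase. The evidence is numerical and experimental. It is not guaranteed that a low cost means the same phase, or that a high cost means a different one.

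Rigorous methods have so far needed more input. Classifiers based on classical shadows use labels and assume that a suitable function of few-body marginals exists \cite{Huang2022}. Methods based on error correction are tailored to a known phase \cite{Cong,Lake}. Certifying a state or learning its circuit from local marginals \cite{Cramer,Kim2014,LandauLiu,KKR} aims at high global fidelity, so the required precision grows with the number $N$ of qubits. The algorithms of Ref.~\cite{KKR}, for example, use $\tilde O(N^2)$ copies. Without a bound on the range of correlations, recognizing a phase is computationally hard \cite{Schuster}.

The strongest result on whole phase diagrams that we know of is due to Liu, Preskill and Huang \cite{LPH}. Given the Hamiltonian and one good preparation per gapped region, their polynomial-time quantum algorithm finds the diagram down to inverse-polynomial gaps. It evolves the state coherently, and the preparations must be accurate to $1/\mathrm{poly}(N)$ in global trace distance. Their theorem that transitions are visible assumes that the gap closes no faster than an inverse polynomial. Linked points are certified to be ``not in different phases'', which they distinguish from being in the same phase.

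In this paper, we show that local data of \emph{constant} precision certify a phase exactly (Theorem~\ref{thm:threshold}). This gives a trash-qubit cost a size-independent threshold with optimal scaling (Corollary~\ref{cor:trash}). It also leads to a provably correct algorithm in the setting of VQAD, where states are supplied across the diagram and nothing else is known (Theorem~\ref{thm:map}). In contrast to Ref.~\cite{LPH}, the algorithm uses no Hamiltonian and no coherent processing, accepts preparations with exponentially small global fidelity, and assumes nothing about how the gap closes. In return, it needs a preparation at each point of a grid, resolves only constant gaps, and requires a local condition on the reference state.

Several ingredients are borrowed. The filters we use come from quasi-adiabatic continuation \cite{HastingsWen,BMNS,Filter}. Multiscale iterations and local topological order come from stability proofs for the gap \cite{BHM,MZ}, which assume a small perturbation of the \emph{Hamiltonian}. Our test state need not have a Hamiltonian at all. That a local operator acts on a short-range correlated state like a local unitary or channel appears in Refs.~\cite{LiZou,LFH}. Ref.~\cite{YinKhemani} derives phase equivalence from decay of correlations along a whole path of commuting Gibbs states, whereas we compare just two states. Our syndrome is a data-driven relative of the variational gauge potential \cite{SP}.

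\section{Proposal}

We work on a box in $\mathbb Z^D$ or on a torus, with $N$ finite-dimensional sites. Let $B_x(r)$ be the ball of radius $r$ around $x$ in the maximum distance, and write $\rho(A)=\tr\rho A$. Local measurements give access to
\begin{equation}
d_r(\rho,\sigma)=\max_x\|(\rho-\sigma)_{B_x(r)}\|_1 .
\end{equation}
Hamiltonians have the form $H=\sum_xH_x$, with $H_x$ supported in $B_x(1)$ and $\|H_x\|\le1$. Any finite-range model takes this form after blocking and rescaling.

A \emph{tail} is a nonincreasing function on $[0,\infty)$ that decays faster than every power. A \emph{generator with envelope} $g$, for a tail $g$, is a sum $K=\sum_{x}\sum_{r\in\mathbb N_0}K_{x,r}$ of Hermitian terms supported in $B_x(r)$ with $\|K_{x,r}\|\le g(r)$. A \emph{quasi-local unitary} is the evolution for unit time under a time-dependent generator with a fixed envelope. Two states are in the \emph{same phase} if such a unitary maps one to the other, with an envelope independent of $N$. For symmetry-protected phases, every term $K_{x,r}$ must commute with the symmetry. By an on-site symmetry of a state we mean a product unitary that leaves its density matrix invariant.

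Anomaly detection compares a test state $\phi$ with a reference state $\psi$. We call $\phi$ \emph{$f$-clustering}, for a tail $f$, if
\begin{equation}\label{eq:cluster}
|\phi(AB)-\phi(A)\phi(B)|\le(1+R)^Df(\ell)\,\|A\|\|B\|
\end{equation}
whenever $A$ is supported in $B_x(R)$ and $B$ outside $B_x(R+\ell)$. Every unique gapped ground state has this property \cite{Cluster}. We call $\psi$ a \emph{$(\gamma,p,f)$-reference} if it is the unique ground state of some Hamiltonian with gap at least $\gamma$ and is \emph{locally determined}, meaning that
\begin{equation}\label{eq:det}
d_R(\sigma,\psi)\le(1+R)^p\,[d_r(\sigma,\psi)+f(r)]^{1/2}
\end{equation}
for all states $\sigma$ and all $1\le r\le R$. The bound deteriorates with $R$, so by itself it says nothing globally at constant precision.

Condition~\eqref{eq:det} is a property of a phase (Lemma~\ref{lem:ref}). It holds throughout the phase of any frustration-free, locally gapped model with local topological order, which are the usual hypotheses for stability of the gap \cite{MZ}. Examples are product states, dimer and cluster states, and the planar toric code with one type of boundary. It also holds for every invertible state. Topological degeneracy, as in string-net models on a torus \cite{QiuWang}, is treated in App.~\ref{app:deg}.

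Now let $\rho_\lambda$, $\lambda\in[0,1]^k$, be the family of qubit states to be mapped. Instead of training one circuit and testing it far away, we ask whether neighbouring states differ by a small local rotation. The procedure has three steps.
\begin{enumerate}
\item At every point of a grid of spacing $h$, measure the qubits in random Pauli bases \cite{Shadows}. This gives estimates $\hat\rho_\lambda$ of the marginals on balls of radius $3R$.
\item For each directed link $\lambda\to\lambda'$ of the grid, compute the \emph{anomaly syndrome}
\begin{equation}\label{eq:syndrome}
S=\min_K\max_{A}\left|\frac{\hat\rho_{\lambda'}(A)-\hat\rho_\lambda(A)}h-\hat\rho_\lambda\big(i[K,A]\big)\right|
\end{equation}
to within $\tau$. Here $K$ has a fixed envelope $g$ and contains only terms with $r\le R$. The operator $A$ runs over Hermitian operators with $\|A\|\le1$ supported in some ball of radius $R$.
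\item Flag the link if the computed value exceeds $2\tau$.
\end{enumerate}
The maximum in Eq.~\eqref{eq:syndrome} is the largest of $N$ trace norms of constant-size matrices that are affine in $K$. Training is therefore a semidefinite program of size $O(N)$, with no barren plateaus or spurious minima.

\section{Results}

\subsection{A constant threshold for anomaly detection}

Our main result turns approximate local agreement into exact phase equivalence.

\begin{theorem}\label{thm:threshold}
For all $D,\gamma,p,f$ there are $r_*<\infty$, $\varepsilon_*>0$ and a tail $g_*$ with the following property. Let $\psi$ be a $(\gamma,p,f)$-reference and $\phi$ an $f$-clustering pure state with
\begin{equation}
d_{r_*}(\phi,\psi)\le\varepsilon_* .
\end{equation}
Then $U\phi U^\dagger=\psi$ for a quasi-local unitary $U$ with envelope $g_*$, whose terms commute with every on-site symmetry common to $\phi$ and $\psi$. The constants depend neither on $N$ nor on the dimension of the sites.
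\end{theorem}

The overlap of $\phi$ and $\psi$ may be exponentially small in $N$, and no path between them is assumed. The proof, given in App.~\ref{app}, is a Newton iteration on states. Purity and clustering force a local discrepancy of size $\varepsilon$ to be a coherent rotation, up to $O(\varepsilon^2)$. The gap of the reference lets us undo all these rotations at once with a shallow circuit. Repeating this on growing length scales converges fast enough for the product of all circuits to be quasi-local.

Theorem~\ref{thm:threshold} shows that marginals of constant size separate these phases with a constant margin. In particular, translation-invariant references with given parameters and site dimension fall into a bounded number of phases, since their marginal on $B_x(r_*)$ ranges over a fixed compact set.

For a product reference we can determine the threshold. Let $n_x=(1-Z_x)/2$ be the VQAD cost of qubit $x$. Fix $C_0\ge6$, and say that $\phi$ has \emph{correlation length} $\xi$ if the left side of Eq.~\eqref{eq:cluster} is at most $C_0|X|e^{-\dist(X,Y)/\xi}\|A\|\|B\|$ for $A$ and $B$ on arbitrary disjoint regions $X$ and $Y$.

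\begin{corollary}\label{cor:trash}
There is $c>0$, depending only on $D$ and $C_0$, such that every pure qubit state with correlation length $\xi\ge2$ and
\begin{equation}
\max_x\phi(n_x)\le c\,(\xi\ln\xi)^{-D}
\end{equation}
is in the phase of $\ket{0\cdots0}$, with all common on-site symmetries respected. For large $\xi$, the statement is false if $c$ is replaced by a sufficiently large constant.
\end{corollary}

Take $\phi$ to be the output of a shallow, geometrically local VQAD circuit in which every qubit is a trash qubit. A cost per qubit below this constant then certifies that the input is in the phase prepared by the inverse circuit. An argument based on fidelity would need a cost of order $1/N$.

\subsection{Mapping the phase diagram}

We now show that the syndrome \eqref{eq:syndrome} is reliable in both directions.

\begin{theorem}\label{thm:map}
Fix $D,k,\gamma,p,f$ and a path length $s\ge1$. There are $R,h,\tau,\nu>0$ and tails $g,g'$, all independent of $N$, with the following property. Suppose that the independently prepared copies at each grid point are within $\nu/2$ of $\rho_\lambda$ in $d_{3R}$. Using $O(\log(N/\delta))$ copies in total and $\mathrm{poly}(N,\log(1/\delta))$ classical time, the procedure satisfies the following with probability at least $1-\delta$.
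\begin{enumerate}
\item[(a)] \emph{No false alarms.} Suppose that along a link $\rho_\lambda$ is the normalized projector on the lowest band of a continuously differentiable Hamiltonian with $\|\partial_\lambda H_x\|\le1$, and that a gap of at least $\gamma$ separates this band from the rest of the spectrum. Then the link is not flagged.
\item[(b)] \emph{No missed transitions.} Suppose that an unflagged directed path of length at most $s$ starts at a $(\gamma,p,f)$-reference and ends at an $f$-clustering pure state. Then a quasi-local unitary with envelope $g'$ maps one endpoint exactly to the other. Its terms commute with every on-site symmetry shared by the states on the path.
\end{enumerate}
\end{theorem}

Part (b) assumes nothing about the states between the endpoints. They may be critical or mixed, or they may jump at a first-order transition. For large $N$, every such path into a different phase therefore contains a flag, and by part (a) every flag in a smooth family marks a gap below $\gamma$. The noise allowance includes depolarizing noise of a small constant rate on every qubit.

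The symmetry appears only in the guarantee and is never given to the algorithm. As an illustration, consider the dimerized hard-core boson model of Ref.~\cite{VQAD} on a ring at half filling. At $V=0$ and $\delta J=\pm J$, its ground states are the two dimer coverings. Both are references, and they belong to different phases protected by particle-number and particle-hole symmetry \cite{SPT}. On a large ring, a scan from the trivial to the topological Mott insulator must thus raise a flag.

Finally, the number of copies cannot be reduced.

\begin{proposition}\label{prop:lower}
Let the parameters be such that product states are references. On a fixed grid in $[0,1]$, any procedure that satisfies (a) and (b) with probability $2/3$ needs $\Omega(\log N)$ copies, even with arbitrary collective measurements.
\end{proposition}

\section{Outlook}

We proved that gapped phases with a locally determined representative can be certified from local data of constant precision, and that this makes unsupervised anomaly detection provably correct. Only logarithmically many noisy copies are needed, and the Hamiltonian, the symmetry and the order of the transitions may all be unknown.

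Our results concern scaling, and we report no numerical tests. The constants are large, and the number of copies is exponential in $R^D$. A flag witnesses a small gap, which need not be a transition. The clustering of the endpoint is a promise that the procedure does not verify. Some promise of this kind is unavoidable, as the diluted states in App.~\ref{app:trash} show.

We have not shown that Eq.~\eqref{eq:det}, or the conclusion of Theorem~\ref{thm:threshold}, holds for every unique gapped ground state. It would be interesting to know how far this hypothesis can be weakened. Another direction is a version for mixed states, where decay of conditional mutual information \cite{LFH} might take over the role of purity.

\appendix
\section{Technical details}\label{app}

Below, $C$ denotes constants and $\tl$ denotes a tail evaluated at $\ell$. Both may change from line to line and depend only on the fixed parameters. Polynomial prefactors, roots and constant rescalings of the argument turn a tail into a function bounded by a tail. The \emph{truncation} of an operator to a region is its normalized partial trace over the complement. It preserves Hermiticity and does not increase the norm.

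\subsection{Standard tools}

(T1) \emph{Lieb--Robinson bound} \cite{NSY}. For each envelope there is a tail $u$ such that, for every quasi-local unitary $U$ with this envelope and every $A$ on $B_x(R)$, the operator $U^\dagger AU$ is within $(1+R)^Du(\ell)\|A\|$ of its truncation to $B_x(R+\ell)$. The same holds for $UAU^\dagger$.

It follows that $U$ preserves clustering, with a new tail. Indeed, let $B$ be supported outside $B_x(R+\ell)$. By (T1), $U^\dagger BU$ almost commutes with every unitary on $B_x(R+2\ell/3)$, and averaging over these unitaries shows that it is close to an operator outside this ball. Now truncate $U^\dagger AU$ to $B_x(R+\ell/3)$ and use Eq.~\eqref{eq:cluster}. All errors are at most $(1+R)^D\tl\|A\|\|B\|$.

(T2) \emph{Filters} \cite{Filter,BMNS,NSY}. Let $\psi$ be the unique ground state of $H$, with gap at least $\gamma$. Let $w$ be a real, even Schwartz function whose Fourier transform is $1$ on $[-\gamma/2,\gamma/2]$ and vanishes outside $(-\gamma,\gamma)$. The function $W(t)=\int_{-\infty}^tw-\mathbf 1_{t>0}$ is odd and decays rapidly. With $A(t)=e^{itH}Ae^{-itH}$, set
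\begin{equation}
\cE(A)=\int w(t)A(t)\,dt-\psi(A),\qquad \cI(A)=\int W(t)A(t)\,dt .
\end{equation}
Integration by parts, the gap, and the stationarity of $\psi$ give, respectively,
\begin{equation}\label{eq:filter}
A-\psi(A)=\cE(A)+i[H,\cI(A)],\qquad \cE(A)\ket\psi=0,\qquad \psi([B,\cI(A)])=-\psi([\cI(B),A]).
\end{equation}
Moreover, $\sum_x\cE(H_x)=H-\psi(H)$. Both maps are bounded, preserve Hermiticity, and obey the truncation bound of (T1) with a tail depending only on $\gamma$ and $D$.

The truncation error at distance $\ell$ is a telescoping sum over distances $j\ge\ell$. Its $j$th term has norm $O((1+R)^Du(j))$ and overlaps only polynomially many local terms. When all radii are $O(\ell)$, we may therefore truncate inside a sum of commutators with bounded local terms, at a total cost $\tl$.

(T3) \emph{Quasi-adiabatic continuation} \cite{HastingsWen,BMNS}. Under the hypothesis of Theorem~\ref{thm:map}(a), $\partial_\lambda\rho_\lambda(A)=\rho_\lambda(i[K(\lambda),A])$, where $K(\lambda)$ has an envelope $g$ depending only on $\gamma$ and $D$.

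\subsection{Locally determined states}

\begin{lemma}\label{lem:ref}
Equation~\eqref{eq:det} holds, for suitable $p$ and $f$, in each of the following cases.
\begin{enumerate}
\item[(i)] $H_x\ge0$ and $H_x\ket\psi=0$. The sum of the terms inside $B_x(2R)$ has a gap of at least $(1+R)^{-a}$ above its kernel, for a constant $a$. The projector $P$ on this kernel obeys $\|PAP-\psi(A)P\|\le u(R)\|A\|$ for all $A$ on $B_x(R)$, with $u$ a tail.
\item[(ii)] $\psi=U\psi'U^\dagger$ with $U$ quasi-local and $\psi'$ locally determined.
\item[(iii)] $\psi\otimes\psi'$ is locally determined for some state $\psi'$ of a second layer of sites.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\sigma(H_y)\le d_1(\sigma,\psi)$, we have $\sigma(1-P)\le C(1+R)^{a+D}d_1(\sigma,\psi)$. For $\|A\|\le1$, the Cauchy--Schwarz inequality gives $|\sigma(A)-\psi(A)|\le u(R)+4\sigma(1-P)^{1/2}$. Now use $d_1\le d_r$ and $u(R)\le u(r)$, and absorb constants into $p$.

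(ii) Let $\sigma'=U^\dagger\sigma U$. By (T1),
\[
d_R(\sigma,\psi)\le d_{2R}(\sigma',\psi')+R^{-\infty},\qquad d_{r/2}(\sigma',\psi')\le d_r(\sigma,\psi)+r^{-\infty}.
\]
Combine these with Eq.~\eqref{eq:det} for $\psi'$. The range $r<2$ is covered by enlarging $f$.

(iii) Use $d_r(\sigma\otimes\psi',\psi\otimes\psi')=d_r(\sigma,\psi)$.
\end{proof}

A state $\psi$ is invertible if some $\psi\otimes\psi'$ is in the phase of a product state, so invertible states are covered by combining the three cases.

\subsection{One Newton step}

The first lemma is the only place where the purity of $\phi$ is used. It concerns an observable that nearly annihilates $\psi$.

\begin{lemma}\label{lem:pure}
Let $X\subset Y$ and $\eta>0$. Let $\phi$ be pure, with $|\phi(AB)-\phi(A)\phi(B)|\le\eta\|A\|\|B\|$ for $A$ on $X$ and $B$ on the complement $Y^c$. Let $\|(\phi-\psi)_Y\|_1\le\varepsilon$, and let $O$ be Hermitian on $X$ with $\|O\|\le1$ and $\psi(O^2)\le\eta^2$. Then
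\begin{enumerate}
\item[(a)] $|\phi(O)|\le(\varepsilon+2\sqrt\eta)^2$;
\item[(b)] there is a Hermitian $v$ on $Y$ with $\|v\|\le2\varepsilon+6\eta^{1/4}$ and $\|(O-v)\ket\phi\|\le\eta^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\eta\le1$, since otherwise (a) is trivial and $v=0$ works. Take any $a$ on $X$ with $\|a\|\le1$ and put $b=\|a\ket\phi\|$. The vectors $a\ket\phi$ and $b\ket\phi$ have marginals $\alpha$ and $\beta$ on $Y^c$ given by $B\mapsto\phi(a^\dagger aB)$ and $B\mapsto\phi(a^\dagger a)\phi(B)$. Hence $\|\alpha-\beta\|_1\le\eta$. By Uhlmann's theorem and the Powers--St\o rmer inequality \cite{Uhlmann}, there is a unitary $V$ on $Y$ with
\begin{equation}\label{eq:uhl}
\|(a-bV)\ket\phi\|^2=\tr\alpha+\tr\beta-2\|\sqrt\alpha\sqrt\beta\|_1\le\|\sqrt\alpha-\sqrt\beta\|_2^2\le\eta .
\end{equation}
The norm $b$ is thus close to an expectation value on $Y$, and
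\begin{equation}\label{eq:amp}
b\le|\phi(V^\dagger a)|+\sqrt\eta\le|\psi(V^\dagger a)|+\varepsilon+\sqrt\eta\le\psi(a^\dagger a)^{1/2}+\varepsilon+\sqrt\eta .
\end{equation}

For (a), choose $a=|O|^{1/2}$. Then $\psi(a^\dagger a)\le\psi(O^2)^{1/2}\le\eta$ and $|\phi(O)|\le b^2$.

For (b), choose $a=O$, so that $b\le\varepsilon+2\sqrt\eta$. Let $z=O-bV$, and let $Q$ be the spectral projector of $z^\dagger z$ for $[0,\sqrt\eta]$. Then $\|OQ\|\le b+\eta^{1/4}$. Markov's inequality and Eq.~\eqref{eq:uhl} give $\|(1-Q)\ket\phi\|\le\eta^{1/4}$. The operator
\begin{equation}
v=O-(1-Q)O(1-Q)=OQ+QO(1-Q)
\end{equation}
is Hermitian and satisfies both bounds.
\end{proof}

Set $\chi=21^D$ and $m=10\chi$. A circuit has \emph{light cone} $r$ if conjugation by it enlarges supports by at most $r$.

\begin{lemma}\label{lem:step}
Fix $c\ge1$, and let $\ell\le R\le c\ell$ be positive integers. Let $\psi$ be a unique ground state with gap at least $\gamma$, and let $\phi$ be a pure state obeying Eq.~\eqref{eq:cluster} for separations of at least $\ell$. Put $\varepsilon=d_{R+m\ell}(\phi,\psi)$. Then there is a circuit $U$ with light cone $m\ell$ such that
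\begin{equation}
d_R(U\phi U^\dagger,\psi)\le C\ell^{2D}\varepsilon^2+\tl .
\end{equation}
It consists of $\chi$ layers of the form $\exp(i\sum_xK_x)$, each sum running over a subset of the sites. The terms $K_x$ are Hermitian, are supported in $B_x(4\ell)$, obey $\|K_x\|\le C\varepsilon+\tl$, and commute with the common on-site symmetries of $\phi$ and $\psi$.
\end{lemma}

\begin{proof}
\emph{Construction of $K$.} Let $\bar H_x$ be the truncation of $\cE(H_x)$ to $B_x(\ell+1)$. It has bounded norm, and $\|\bar H_x\ket\psi\|\le\tl$ by Eq.~\eqref{eq:filter}. After rescaling, Lemma~\ref{lem:pure}(b) applies with $Y=B_x(3\ell)$ and $\eta=\tl$. It gives Hermitian operators $v_x$ on $B_x(3\ell)$ with
\begin{equation}\label{eq:v}
\|v_x\|\le C\varepsilon+\tl,\qquad\|(\bar H_x-v_x)\ket\phi\|\le\tl .
\end{equation}
Let $K_x$ be the truncation of $-\cI(v_x)$ to $B_x(4\ell)$, and let $K=\sum_xK_x$.

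\emph{The linearized equation.} Let $A$ be Hermitian on $B_y(R)$ with $\|A\|\le1$. Let $A_1$ and $A_2$ be the truncations of $\cE(A)$ and $\cI(A)$ to $B_y(R+\ell)$. By (T2),
\begin{equation}
\phi(A)-\psi(A)=\phi(A_1)+\sum_x\phi\big(i[\bar H_x,A_2]\big)+O(\tl).
\end{equation}
Since $\|A_1\ket\psi\|\le\tl$, Lemma~\ref{lem:pure}(a) with $Y=B_y(R+2\ell)$ gives $|\phi(A_1)|\le C\varepsilon^2+\tl$.

The sum has $O(\ell^D)$ relevant terms, and we modify each of them twice. Because $\bar H_x-v_x$ is Hermitian, Eq.~\eqref{eq:v} lets us replace $\bar H_x$ by $v_x$ at cost $\tl$. A nonzero commutator $[v_x,A_2]$ is supported in $B_y(R+7\ell)$ and has norm at most $C\varepsilon+\tl$. We may therefore replace $\phi$ by $\psi$ at cost $C\varepsilon^2+\tl$.

Finally, we restore $\cI(A)$ in place of $A_2$, move $\cI$ onto $v_x$ using Eq.~\eqref{eq:filter}, and truncate. This yields
\begin{equation}\label{eq:lin}
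\big|\phi(A)-\psi(A)-\psi(i[K,A])\big|\le C\ell^D\varepsilon^2+\tl
\end{equation}
for all $y$ and $A$, with the same $K$.

\emph{Symmetry.} The common on-site symmetries form a compact group. Conjugation by its elements preserves supports, norms and both states, so every conjugate of $K$ satisfies Eq.~\eqref{eq:lin}. By convexity, so does their Haar average. We replace each $K_x$ by its average.

\emph{The circuit.} Choose a maximal set of centres with mutual distances larger than $\ell$, and assign each site to a centre within distance $\ell$. To each resulting cell attach the gate $\exp(i\sum_{x\in\text{cell}}K_x)$, which is supported within $5\ell$ of the centre. A ball of radius $10\ell$ contains at most $\chi$ centres. Greedy colouring therefore sorts the gates into $\chi$ layers of disjoint gates. Their product $U$ has light cone $m\ell$.

The generators of the gates in the light cone of $A$ have total norm $\Theta\le C\ell^D\varepsilon+\tl$. Taylor's theorem gives $\|U^\dagger AU-A+i[K,A]\|\le2\Theta^2$. The commutator $[K,A]$ is supported in $B_y(R+8\ell)$ and has norm at most $2\Theta$. Hence
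\begin{equation}
\big|\phi(U^\dagger AU)-\phi(A)+\psi(i[K,A])\big|\le2\Theta^2+2\Theta\varepsilon .
\end{equation}
Together with Eq.~\eqref{eq:lin}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}

Let $M=4m+1$ and $\ell_j=M^{2j}\ell_0$, with an integer $\ell_0$ chosen below. We construct circuits $V_j$ with light cone $\ell_j/4$, starting from $V_0=1$. Put $\phi_j=V_j\phi V_j^\dagger$ and $e_j=d_{\ell_j}(\phi_j,\psi)$.

Clustering does not degrade during the iteration. If a circuit has light cone $\ell/4$, the image of $\phi$ obeys Eq.~\eqref{eq:cluster} at all separations $\ell'\ge\ell$, with $(1+\ell')^Df(\ell'/2)$ in place of $f(\ell')$. This is bounded by one fixed tail, so the constants of Lemma~\ref{lem:step} are the same at every step.

\emph{One round.} Write $\ell=\ell_j$, and set
\[
R_2=M^2\ell,\qquad R_1=R_2+mM\ell,\qquad R_0=R_1+m\ell\le2M^2\ell .
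\]
Equation~\eqref{eq:det} first enlarges the scale, at the price of a square root:
\begin{equation}
d_{R_0}(\phi_j,\psi)\le C\ell^p(e_j+\tl)^{1/2}.
\end{equation}
Lemma~\ref{lem:step} at scale $\ell$ reduces the distance at radius $R_1$ to $C\ell^{2D+2p}(e_j+\tl)$. The total light cone is now $\ell/4+m\ell=M\ell/4$, so we can apply the lemma again at scale $M\ell$ and radius $R_2=\ell_{j+1}$. This defines $V_{j+1}$, with light cone $\ell_{j+1}/4$, and gives
\begin{equation}
e_{j+1}\le C\ell^{6D+4p}(e_j+\tl)^2 .
\end{equation}
Both circuits are symmetric, so $\phi_{j+1}$ retains the common symmetries of $\phi$ and $\psi$.

Let $q=6D+4p+1$. There is thus a tail $F$, independent of $\ell_0$, such that for large $\ell_0$ the quantities $z_j=e_j+F(\ell_j)$ obey
\begin{equation}\label{eq:rec}
z_{j+1}\le\ell_j^qz_j^2+F(\ell_{j+1}).
\end{equation}
Moreover, all terms $K_x$ used in round $j$ have norm at most $\ell_j^q\sqrt{z_j}$.

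\emph{Convergence.} Take $\ell_0$ so large that also $\ell_0^q\ge2M^{4q}$ and $F(\ell)\le\frac12\ell^{-2q}$ for all $\ell\ge\ell_0$. Define
\begin{equation}
r_*=\ell_0,\qquad\varepsilon_*=\tfrac12\ell_0^{-2q}.
\end{equation}
Then $z_0\le\ell_0^{-2q}$. Since $\ell_j^{-3q}\le\frac12\ell_{j+1}^{-2q}$, Eq.~\eqref{eq:rec} gives $z_j\le\ell_j^{-2q}$ for all $j$ by induction.

If $z_j\le C\ell_j^{-a}$ for all $j$, then Eq.~\eqref{eq:rec} improves the exponent to $2a-q$, with a new constant. Starting from $a=2q$, the exponent grows without bound. Hence $z_j\le\ell_j^{-\infty}$, with a tail depending only on $D,\gamma,p,f$.

On a finite lattice we have $\sum_jN\ell_j^q\sqrt{z_j}<\infty$, so $V_j$ converges in norm to a unitary $U$. Once $\ell_j$ exceeds the diameter of the lattice, $e_j$ is the global trace distance. Therefore $U\phi U^\dagger=\psi$.

To see that $U$ is quasi-local, run each of the $2\chi$ layers of round $j$ in time $2^{-j}/(4\chi)$. The total time is $1$. During round $j$, the generator has one term per site at most, of radius at most $4M\ell_j$ and norm at most $4\chi2^j\ell_j^q\sqrt{z_j}$. As $2^j\le\ell_j$, this norm is bounded by a tail in the radius, which defines $g_*$. No estimate involved $N$ or the dimension of the sites, except the convergence of $V_j$, which does not affect $g_*$. \qed

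\subsection{Proof of Corollary~\ref{cor:trash}}\label{app:trash}

Let $b=\lceil4D\xi\ln\xi\rceil\le5D\xi^2$. Group the qubits into rectangular blocks with sides between $b$ and $2b$, leaving undivided any direction shorter than $b$. On the lattice of blocks, the left side of Eq.~\eqref{eq:cluster} for integer $\ell\ge1$ and $\|A\|=\|B\|=1$ is at most
\begin{equation}
C_0(2b)^D(2R+1)^D\xi^{-4D\ell}\le C(1+R)^D4^{-D\ell}.
\end{equation}
So $\phi$ is clustering with a tail independent of $\xi$. By Lemma~\ref{lem:ref}(i), $\psi=\ket{0\cdots0}$ is a reference with parameters independent of the block size. Thus $r_*$ and $\varepsilon_*$ do not depend on $\xi$. A union bound and the Fuchs--van de Graaf inequality give
\begin{equation}
d_{r_*}(\phi,\psi)\le2\big[(2r_*+1)^D(2b)^D\max_x\phi(n_x)\big]^{1/2},
\end{equation}
which is at most $\varepsilon_*$ for small $c$. Theorem~\ref{thm:threshold} now applies.

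For the converse, let $\Omega$ be a pure qubit state with no correlations between regions at distance larger than a constant $a$. Dilute it by encoding each qubit in a cube of side $\beta$, as $\ket0\mapsto\ket{0\cdots0}$ and $\ket1\mapsto\ket W$, where $\ket W$ is the uniform superposition of single excitations. The resulting state $\phi$ has $\phi(n_x)\le\beta^{-D}$ and no correlations beyond distance $(a+1)\beta$.

For any region $X$, projecting $X$ onto $\ket{0\cdots0}$ shows that $\phi$ is within $2(|X|\beta^{-D})^{1/2}$ in trace norm of a state that is a product across $X$. Connected correlations are therefore at most $6|X|\beta^{-D/2}\|A\|\|B\|$. Choose $\beta=\lfloor\xi\ln\xi/(4a+4)\rfloor$. For large $\xi$ we have $\beta\ge\sqrt\xi$, so $\beta^{-D/2}\le\xi^{-1/4}\le e^{-(a+1)\beta/\xi}$. Hence $\phi$ has correlation length $\xi$ and cost $O((\xi\ln\xi)^{-D})$ per qubit.

With $\Omega=\ket{10\cdots0}$, the state $\phi$ has odd parity $\prod_xZ_x$. No parity-symmetric unitary maps it to $\ket{0\cdots0}$, which proves the converse. The encoding is a single layer of gates with ancillas, so the same construction also hides other phases, such as that of the planar toric code, at this density. \qed

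\subsection{Proof of Theorem~\ref{thm:map}}

\emph{Constants.} Let $g$ be the envelope in (T3), and let $u$ be the tail in (T1) for the envelope $sg$. Unitaries with this envelope map $f$-clustering states to $f'$-clustering states, for some tail $f'\ge f$. Let $r_*$, $\varepsilon_*\le1$ and $g_*$ be given by Theorem~\ref{thm:threshold} for $(D,\gamma,p,f')$, and put $\tau=\varepsilon_*/(4s)$. None of these depends on $R$ or $h$.

For an integer $R$, define
\begin{equation}
J=1+2\sum_{r\ge0}(6R+2r+1)^Dg(r),\qquad h=\frac1{\lceil3J^2/\tau\rceil},\qquad\nu=\frac{h\tau}9 .
\end{equation}
Then $\|[K,A]\|\le J\|A\|$ whenever $K$ has envelope $g$ and $A$ is supported in a ball of radius $3R$. Since $1/h$ is polynomial in $R$, we can fix $R\ge r_*$ so large that
\begin{equation}\label{eq:R}
2\sum_{r>R}(2R+2r+1)^Dg(r)\le\frac\tau3,\qquad(1+r_*)^Du(R-r_*)\le\frac{h\tau}4 .
\end{equation}

\emph{Resources.} There are $O(1)$ grid points, and $O(N)$ Pauli strings supported in balls of radius $3R$. Each string has bounded weight, so it is measured in a constant fraction of the shots. By Hoeffding's inequality and a union bound, $O(\log(N/\delta))$ copies estimate all of them to any fixed accuracy, with probability $1-\delta$. Including the preparation error, we may therefore assume $d_{3R}(\hat\rho_\lambda,\rho_\lambda)\le\nu$ at all grid points.

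For feasible $K$ and $A$ in Eq.~\eqref{eq:syndrome}, the operator $[K,A]$ is supported in a ball of radius $3R$. Replacing $\hat\rho$ by $\rho$ thus changes the objective by at most $2\nu/h+J\nu\le\tau/3$. We call the result the \emph{exact objective}. The semidefinite programs have size $O(N)$ and bounded feasible sets, and are solved to accuracy $\tau$ in polynomial time.

\emph{Part (a).} By (T3), the difference quotient $(\rho_{\lambda'}(A)-\rho_\lambda(A))/h$ is the average of $\rho_\mu(i[K(\mu),A])$ over the points $\mu$ of the link, where the sign of $K$ is set by the orientation. Dropping the terms with $r>R$ costs at most $\tau/3$, by Eq.~\eqref{eq:R}. Also by (T3), $d_{3R}(\rho_\mu,\rho_\lambda)\le hJ$, so replacing $\rho_\mu$ by $\rho_\lambda$ costs at most $hJ^2\le\tau/3$. The average of the truncated $K(\mu)$ is therefore feasible, with exact objective at most $2\tau/3$. Hence $S\le\tau$, and the link is not flagged.

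\emph{Part (b).} Let the path visit $\rho_0,\dots,\rho_n$, with $nh\le s$. Each link has $S\le3\tau$, and so it has a feasible generator $K_j$ with exact objective at most $10\tau/3$. The exact objective is convex in $K_j$ and invariant under the on-site symmetries shared by the states on the path. By averaging, we may take every term of $K_j$ to be symmetric.

Put $T_j=e^{-ihK_j}$. The second-order Taylor remainder of $T_j^\dagger AT_j$ is at most $h^2J^2\|A\|/2\le h\tau\|A\|/6$ for $A$ in a ball of radius $R$. Hence
\begin{equation}\label{eq:link}
d_R(\rho_{j+1},T_j\rho_jT_j^\dagger)\le\tfrac72h\tau .
\end{equation}
The products $U_j=T_{j-1}\cdots T_0$ are quasi-local with envelope $sg$. For Hermitian $A$ on $B_x(r_*)$ with $\|A\|\le1$, let $A_j=U_jAU_j^\dagger$. Then
\begin{equation}
\rho_n(A_n)-\rho_0(A)=\sum_{j=0}^{n-1}\big(\rho_{j+1}-T_j\rho_jT_j^\dagger\big)(A_{j+1}).
\end{equation}
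By Eq.~\eqref{eq:R}, each $A_{j+1}$ is within $h\tau/4$ of its truncation to $B_x(R)$. With Eq.~\eqref{eq:link}, each summand is at most $4h\tau$ in absolute value. We conclude that
\begin{equation}
d_{r_*}(U_n^\dagger\rho_nU_n,\rho_0)\le4s\tau=\varepsilon_* .
\end{equation}
The state $U_n^\dagger\rho_nU_n$ is pure, $f'$-clustering and symmetric. Theorem~\ref{thm:threshold} maps it exactly to $\rho_0$. Concatenating the two evolutions proves (b), with $g'=2\max(sg,g_*)$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

Suppose that at most $T$ copies are used at each of the $n=1+1/h$ grid points, and let $a=h/(2\pi)$. We compare two random families.

In the first, each qubit at each grid point is in the state $\cos a\ket0+e^{i\theta}\sin a\ket1$, with independent uniform angles $\theta$. Interpolating the angles linearly gives on-site Hamiltonians with gap $1$ and $\|\partial_\lambda H_x\|\le1$. By (a), no link may be flagged.

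The second family is the same, except that one uniformly random qubit $x$ is in $\ket1$ at the last grid point and in $\ket0$ at all others. Then $Z_x$ is a symmetry of all states on the path, and the endpoints are product states with opposite eigenvalues of $Z_x$. By (b), some link must be flagged.

Averaged over the angles, all copies of one ordinary qubit are in a state $\omega$ that is diagonal in products of Dicke states. The joint state of the copies of the special qubit is one such product. Its eigenvalue in $\omega$ is $\kappa\ge(\sin a)^{2nT}$. The two averaged inputs therefore commute, and their likelihood ratio is $Y/(N\kappa)$, where $Y$ is binomial with parameters $N$ and $\kappa$ under the first. Their total variation distance is
\[
\tfrac12\,\mathbb E\,\big|Y/(N\kappa)-1\big|\le\tfrac12(N\kappa)^{-1/2}.
\]
Success with probability $2/3$ requires this distance to be at least $1/3$. Hence $N\kappa\le9/4$, and $T=\Omega(\log N)$. \qed

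\subsection{Topological degeneracy}\label{app:deg}

Let $\psi$ be a lowest eigenstate of $H$ in a band of width at most $\gamma/2$, with projector $P$, separated by $\gamma$ from the rest of the spectrum. Suppose that $\|PAP-\psi(A)P\|\le f(L_*)\|A\|$ for all $A$ in balls of radius $L_*$, and that Eq.~\eqref{eq:det} holds for $R\le L_*$.

The only change in (T2) is that $\cE(A)\ket\psi=(PA-\psi(A))\ket\psi$. For $A$ in such a ball, this vector has norm at most $f(L_*)\|A\|\le\tl\|A\|$ for every $\ell\le L_*$, which is all that Lemma~\ref{lem:step} uses. The iteration can therefore be run as long as $2M^2\ell_j\le L_*$. It ends with a symmetric quasi-local $U$ such that $d_1(U\phi U^\dagger,\psi)\le L_*^{-\infty}$. Comparing energies gives
\begin{equation}
\phi\big(U^\dagger(1-P)U\big)\le N\,L_*^{-\infty}/\gamma .
\end{equation}
If $L_*$ grows as a power of $N$, Theorems~\ref{thm:threshold} and \ref{thm:map}(b) thus hold with a modified conclusion: the test state is mapped into the ground space of the reference, up to an error smaller than every inverse power of $N$.

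\end{document}
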